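\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate,a4}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cT}{\mathscr{T}}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sing}{sing}

\begin{document}
\title[Stability without absolute continuity]{Stability of transition semigroups without absolute continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

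\begin{abstract}
We show that a bounded semigroup of positive kernel operators over an arbitrary measurable space converges in total variation if and only if its invariant measures separate the bounded measurable functions fixed by one of its operators. This extends the Tauberian theorem of Gerlach, Gl\"uck and Kunze to all bounded positive transition semigroups: no absolute continuity, irreducibility, time regularity or countability of the $\sigma$-algebra is assumed. Their version of Doob's theorem is extended to a necessary and sufficient condition as well. We also prove that setwise convergence implies convergence in total variation even for signed kernels, and we determine for which measurable semigroups it suffices to separate the functions fixed by the whole semigroup.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Transition semigroups and their fixed spaces}
A semigroup of transition kernels $k_t$ on a measurable space $\Omega$ acts as a semigroup $\cT=(T_t)$ on the bounded measurable functions and as a semigroup $\cS=(S_t)$ on the finite signed measures. If all orbits of $\cS$ converge, then the invariant measures separate the invariant functions. The converse is false, as the rotation of the circle shows. One therefore asks what has to be added to this condition in order to obtain convergence.

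\subsection*{Tauberian theorems and Doob's theorem}
For strongly Feller semigroups, weak ergodicity implies convergence by a theorem of Gerlach \cite{G14}. Gerlach, Gl\"uck and Kunze \cite[Thm.~4.1]{GGK} proved that a bounded positive semigroup converges in total variation if $\fix\cS$ separates $\fix\cT$, provided that the $\sigma$-algebra is countably generated and that, at some time $t_0$, all measures $k_{t_0}(x,\cdot)$ are absolutely continuous with respect to one finite measure. If this measure is invariant, convergence always holds \cite[Thm.~6.1]{GGK}, which generalizes a classical theorem of Doob \cite{Doob}. These results rest on \cite{GG19}, where semigroups that only dominate integral operators are also treated; for Markov semigroups on $L^1$ this case goes back to \cite{PR}. It was shown recently in \cite{MSV} that mean ergodic positive semigroups of integral operators need not converge on $L^p$ for $1<p<\infty$, nor on $L^1$ if they are unbounded.

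For Markov kernels with a unique invariant probability measure, the theory of Harris chains provides necessary and sufficient conditions. A positive Harris recurrent process converges if and only if one of its skeleton chains is irreducible \cite[Thm.~6.1]{MT}, and positive Harris recurrence can be read off from the averaged transition probabilities \cite{HL}. Characterizations in the spirit of Doob's theorem are given in \cite{SS} and \cite{Forre}. All of these concern limit operators of rank one.

\subsection*{Contributions of this article}
Our main result, Theorem~\ref{t.main}, characterizes convergence for \emph{every} bounded semigroup of positive kernel operators over \emph{every} measurable space. For each $\tau>0$ it says that
\[
	\cS \text{ converges strongly in total variation}
	\quad\Longleftrightarrow\quad
	\fix\cS \text{ separates } \fix T_\tau .
\]
Thus the only thing missing from the condition in \cite{GGK} is that $\tau$-periodic orbits of $\cT$ be constant, for one period $\tau$ of our choice. The theorem also contains a criterion of Doob type and a compactness criterion, both necessary and sufficient, and it implies \cite[Thms.~4.1 and~6.1]{GGK}. The semigroup need not be contractive or measurable in time, it need not dominate any integral operator, and it may have uncountably many ergodic components.

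Two further results complete the picture. Setwise convergence implies convergence in total variation even without positivity (Theorem~\ref{t.signed}). For jointly measurable positive semigroups, $\fix\cS$ separates $\fix\cT$ if and only if the Ces\`aro means converge in total variation, and a pointwise non-singularity condition then decides whether the semigroup itself converges (Theorem~\ref{t.measurable}).

The compactness that comes from integral operators is not available here. Instead, we show that the separation condition itself produces irreducible classes. Their aperiodicity follows from the divisibility of the time parameter, an idea taken from \cite{GG19}.

\subsection*{Organization of the article}
Section~\ref{s.kernels} fixes notation and treats signed kernels. Section~\ref{s.countable} contains an almost everywhere convergence theorem along countable groups of times, from which the main result is derived in Section~\ref{s.main}. Section~\ref{s.revisited} returns to the condition that $\fix\cS$ separates $\fix\cT$, and Section~\ref{s.examples} gives applications and counterexamples.

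\section{Kernel operators and setwise convergence}\label{s.kernels}

Let $(\Omega,\Sigma)$ be any measurable space. We write $B_b(\Omega)$ for the bounded measurable real functions with the supremum norm, $\cM(\Omega)$ for the finite signed measures with the total variation norm, and $\langle\nu,f\rangle=\int f\dx\nu$. A \emph{bounded kernel} is a norm bounded family of measures $k(x,\cdot)\in\cM(\Omega)$ such that $k(\cdot,A)$ is measurable for each $A\in\Sigma$. It defines \emph{kernel operators} $T$ on $B_b(\Omega)$ and $T'$ on $\cM(\Omega)$ by
\[
	(Tf)(x)=\int f(y)\,k(x,\mathrm{d}y),\qquad (T'\nu)(A)=\int k(x,A)\dx\nu(x).
\]

Throughout, $\cT=(T_t)_{t>0}$ is a bounded semigroup of kernel operators with kernels $k_t$, and $\cS=(S_t)_{t>0}:=(T_t')_{t>0}$. We put $T_0:=I$ and $M:=\sup_{t\ge0}\|T_t\|$. The elements of the fixed space $\fix\cS$ are called \emph{invariant measures}. A space \emph{separates} another one if each non-zero element of the second has a non-zero pairing with some element of the first.

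\begin{thm}\label{t.signed}
Let $\cT$ be a bounded semigroup of kernel operators, not necessarily positive. If $T_tf$ converges pointwise as $t\to\infty$ for each $f\in B_b(\Omega)$, then $S_t\nu$ converges in total variation norm for each $\nu\in\cM(\Omega)$.
\end{thm}

The proof uses a special case of a theorem of Jones and Lin \cite{JL}.

\begin{lem}\label{l.JL}
Let $V$ be a power bounded operator on a Banach space $E$, and let $V^nz\to0$ weakly. Then $\frac1N\sum_{j=1}^N|\langle\varphi,V^jz\rangle|\to0$ uniformly for $\varphi$ in the unit ball of $E^*$.
\end{lem}
\begin{proof}
Let $C=\sup_{n\ge0}\|V^n\|$. The set $K=\{\varphi\in E^*:\sup_{n\ge0}\|V^{*n}\varphi\|\le C\}$ is weak$^*$ compact, is $V^*$-invariant and contains the unit ball. Define $F\in C(K)$ by $F(\varphi)=|\langle\varphi,z\rangle|$. The bounded sequence $(F\circ V^{*j})$ tends to $0$ pointwise, hence weakly in $C(K)$. By the mean ergodic theorem its Ces\`aro means tend to $0$ in norm.
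\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.signed}]
By the Vitali--Hahn--Saks theorem the pointwise limit $Q$ of $T_t$ is a kernel operator, and $T_tQ=QT_t=Q=Q^2$; see \cite[Prop.~3.2]{GGK}. Put $U=T_1-Q$ and $V=U'$. Then $U^n=T_n-Q$ for $n\ge1$, so $C:=\sup_{n\ge0}\|U^n\|<\infty$.

Let $\nu\in\cM(\Omega)$ and $m=\sum_{n\ge0}2^{-n}|V^n\nu|$. By dominated convergence, $\langle V^n\nu,f\rangle\to0$ for all $f\in B_b(\Omega)$. So the densities of $V^n\nu$ tend to $0$ weakly in $L^1(m)$. In particular, every orbit of $V$ is weakly null in the Banach space $\cM(\Omega)$. Moreover, the densities are uniformly integrable by the Dunford--Pettis theorem: given $\eps>0$, there is $c>0$ with $\|(|V^n\nu|-cm)^+\|\le\eps$ for all $n\ge0$.

Choose $f_N\in B_b(\Omega)$ with $|f_N|\le1$ and $\langle V^N\nu,f_N\rangle=\|V^N\nu\|$. Then
\[
	\|V^N\nu\|=\frac1N\sum_{j=1}^N\langle V^{N-j}\nu,U^jf_N\rangle
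	\le C\eps+c\int\frac1N\sum_{j=1}^N|\langle V^j\delta_y,f_N\rangle|\dx m(y).
\]
The integrand is bounded by $C$, and it tends to $0$ at every $y$ by Lemma~\ref{l.JL}. Hence $\|V^N\nu\|\to0$. The assertion follows because $S_t\nu-Q'\nu=S_{t-N}V^N\nu$ for $t>N$.
\end{proof}

\section{Stability along countable groups of times}\label{s.countable}

From now on all kernels are positive unless we say otherwise. In this section only, $D$ is a subgroup of $\R$ with $1\in D$, and the bounded semigroup $\cT$ is indexed by $D_+:=D\cap(0,\infty)$. Fixed spaces, suprema and limits in time all refer to $D_+$. We call $\cT$ \emph{measurable} if $(t,x)\mapsto k_t(x,A)$ is product measurable for each $A\in\Sigma$. This is automatic if $D$ is countable.

Since $T_{t+s}\one\le MT_t\one$, the measurable set
\[
	\Omega_+:=\{x\in\Omega:\ \inf\nolimits_{n\in\N}k_n(x,\Omega)>0\}
\]
consists of those $x$ for which $k_t(x,\Omega)$ does not tend to $0$. A measurable set $F\subseteq\Omega_+$ is called \emph{absorbing} if $k_1(x,\Omega_+\setminus F)=0$ for all $x\in F$.

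Suppose for the moment that $D$ is countable and $\Sigma$ is countably generated. Total variation norms can then be computed on a countable generating algebra, so the functions
\[
	\omega_n(x):=\sup_{s,t\ge n}\|S_t\delta_x-S_s\delta_x\|,\qquad \omega:=\lim_{n\to\infty}\omega_n
\]
belong to $B_b(\Omega)$. Moreover,
\begin{equation}\label{eq.osc}
	\|S_t\nu-S_s\nu\|\le\langle|\nu|,\omega_n\rangle\qquad(s,t\ge n,\ \nu\in\cM(\Omega)).
\end{equation}
Taking $\nu=S_r\delta_x$ and letting $n\to\infty$ gives $\omega\le T_r\omega$ for all $r\in D_+$.

\begin{thm}\label{t.core}
Let $\Sigma$ be countably generated and let $D$ be a countable $\Q$-linear subspace of $\R$ containing $1$. Assume that for each non-empty absorbing set $F$ there is $0\le\mu\in\fix\cS$ with $\mu(F)>0$. Then $\langle\mu,\omega\rangle=0$ for all $0\le\mu\in\fix\cS$.
\end{thm}

We reduce this to the classical convergence theorem for Markov chains, which we quote from \cite[Thm.~4]{RR}.

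\begin{thm}\label{t.classical}
Let $p$ be a Markov kernel on a space $X$ with countably generated $\sigma$-algebra, with iterates $p_n$ and an invariant probability measure $\pi$. Assume:
\begin{enumerate}[\upshape(a)]
\item If $\pi(B)>0$ and $y\in X$, then $p_n(y,B)>0$ for some $n\in\N$.
\item If $X_1,\dots,X_d$ are disjoint measurable sets with $\pi(X_1)>0$ and $p(y,X_{i+1})=1$ for all $y\in X_i$ and all $i$ modulo $d$, then $d=1$.
\end{enumerate}
Then $\|p_n(y,\cdot)-\pi\|\to0$ for $\pi$-almost every $y$.
\end{thm}

The reduction needs three lemmas, in which $\Sigma$ is arbitrary. Part~(b) of the first one is essentially \cite[Lem.~2.6]{GGK}.

\begin{lem}\label{l.monotone}
\begin{enumerate}[\upshape(a)]
\item If $u\in B_b(\Omega)$ and $0\le u\le T_tu$ for all $t$, then $T_tu$ increases to some $\hat u\in\fix\cT$, and $\langle\mu,\hat u\rangle=\langle\mu,u\rangle$ for all $\mu\in\fix\cS$.
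\item If $\sigma\in\cM(\Omega)$ and $0\le\sigma\le S_t\sigma$ for all $t$, then $S_t\sigma$ increases and converges in norm to some $\hat\sigma\in\fix\cS$. In particular, the modulus of each invariant measure is dominated by a positive invariant measure.
\end{enumerate}
\end{lem}
\begin{proof}
Both nets are increasing and bounded, so their limits can be taken along $\N$. Now use dominated convergence in (a) and the additivity of the norm on positive measures in (b). For the last claim, take $\sigma=|\mu|$ with $\mu\in\fix\cS$.
\end{proof}

The second lemma turns $\cT$ into a Markov semigroup by means of Doob's $h$-transform. Functions and measures on $\Omega_+$ are tacitly extended by zero.

\begin{lem}\label{l.gauge}
Let $D$ be countable, or let $D=\R$ and $\cT$ be measurable. Then there is $h\in\fix\cT$ with $\limsup_{t\to\infty}T_t\one\le h$ pointwise. It has the following properties.
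\begin{enumerate}[\upshape(a)]
\item $\{h>0\}=\Omega_+$, and $\limsup_{t\to\infty}\|S_t\nu\|\le\|h\nu\|$ for all $\nu\in\cM(\Omega)$.
\item The kernels $p_t(x,\mathrm{d}y):=h(x)^{-1}h(y)k_t(x,\mathrm{d}y)$ define a Markov semigroup $(P_t)$ on $B_b(\Omega_+)$, and
\[
	T_t(hg)=hP_tg,\qquad hS_t\nu=P_t'(h\nu)\qquad(g\in B_b(\Omega_+),\ \nu\in\cM(\Omega)).
\]
\end{enumerate}
\end{lem}
\begin{proof}
If $D$ is countable, let $u_n=\sup_{t\ge n}T_t\one$ and $u=\lim_nu_n$. Then $T_su_n\ge u$ for all $n$, so $T_su\ge u$. If $D=\R$, let $u=M\limsup_n\frac1n\int_0^nT_t\one\dx t$. Then $T_su\ge u$ by Fubini's theorem and Fatou's lemma, and $u\ge M\inf_tT_t\one\ge\limsup_tT_t\one$. In both cases put $h=\hat u$.

The first claim in (a) follows from $\limsup_tT_t\one\le h\le\|h\|\,T_n\one$. The second follows from $\|S_t\nu\|\le\langle|\nu|,T_t\one\rangle$ and Fatou's lemma along sequences $t_n\to\infty$. If $h(x)=0$, then $T_th=h$ gives $k_t(x,\Omega_+)=0$. With this observation (b) is a direct computation.
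\end{proof}

\begin{lem}\label{l.markov}
Let $P$ be a Markov kernel operator with iterated kernels $p_n$, and let $\lambda\ge0$ be a finite measure with $P'\lambda=\lambda$.
\begin{enumerate}[\upshape(a)]
\item Let $g$ be bounded and measurable with $g\le Pg$. The set of $x$ such that $p_n(x,\{g=g(x)\})=1$ for all $n\in\N$ is measurable and has full $\lambda$-measure.
\item If $X$ is measurable and $p_1(y,X)=1$ for all $y\in X$, then $P'(\lambda|_X)=\lambda|_X$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) As $P^ng-g\ge0$ has integral zero, $P^ng=g$ almost everywhere. Hence the measurable function
\[
	x\mapsto\int(g(y)-g(x))^2\,p_n(x,\mathrm{d}y)=\big(P^n(g^2)-2gP^ng+g^2\big)(x)
\]
has integral zero, too.

(b) The measure $P'(\lambda|_X)$ is dominated by $\lambda$, is carried by $X$ and has mass $\lambda(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.core}]
Let $h$ and $(P_t)$ be as in Lemma~\ref{l.gauge}.

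\emph{Step 1: Decomposition into classes.} As in the classical ergodic decomposition, we sort the points by their time averages. Let $\{A_j:j\in\N\}$ be an algebra that generates the $\sigma$-algebra of $\Omega_+$. On $\Omega_+$ define
\[
	g_0:=\omega/h,\qquad g_j:=\limsup_{N\to\infty}\frac1N\sum_{n=1}^NP_n\one_{A_j}\quad(j\ge1),\qquad \Phi:=(g_j)_{j\ge0}.
\]
Since $\omega\le2h$, the function $g_0$ is bounded and $\omega$ vanishes outside $\Omega_+$. We have $g_j\le P_1g_j$ for all $j$: for $j=0$ because $\omega\le T_1\omega$, and otherwise by Fatou's lemma. By Lemma~\ref{l.markov}(a), applied with $\lambda=h\mu$, the measurable set
\[
	G:=\{x\in\Omega_+:\ p_n(x,\{\Phi=\Phi(x)\})=1\text{ for all }n\in\N\}
\]
satisfies $\mu(\Omega_+\setminus G)=0$ for each $0\le\mu\in\fix\cS$. So it suffices to fix $x\in G$ and prove $g_0(x)=0$. Put
\[
	L:=\{\Phi=\Phi(x)\},\qquad F:=\{y\in L:\ p_n(y,L)=1\text{ for all }n\in\N\}.
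\]
Then $x\in F$, and $F$ is absorbing by the Chapman--Kolmogorov equation.

\emph{Step 2: Irreducibility.} Let $\pi$ be any $P_1'$-invariant probability measure carried by $F$. By the pointwise ergodic theorem for Markov operators \cite[Thm.~VIII.6.6]{DS}, the averages defining $g_j$ converge $\pi$-almost everywhere. Thus $\pi(A_j)=\langle\pi,g_j\rangle=g_j(x)$ for all $j\ge1$, and there is at most one such $\pi$.

If $F'\subseteq F$ is non-empty and absorbing, there is $0\le\mu\in\fix\cS$ with $\mu(F')>0$. By Lemma~\ref{l.markov}(b), $(h\mu)|_{F'}$ is a non-zero $P_1'$-invariant measure. Hence $\pi$ exists, and $\pi(F')=1$ for every such $F'$. Taking $F'=F$ and rescaling, we obtain $0\le\mu_0\in\fix\cS$ such that
\[
	\pi=\lambda|_F,\qquad\text{where }\lambda:=h\mu_0\text{ is fixed by all }P_t'.
\]
For measurable $B\subseteq F$, the set $F'=\{y\in F:p_n(y,B)=0\text{ for all }n\in\N\}$ is absorbing. If it is non-empty, then $\pi(B)=\int_{F'}p_1(y,B)\dx\pi(y)=0$. So Theorem~\ref{t.classical}(a) holds on $F$. (See \cite{Attali} for this passage from indecomposability to irreducibility.)

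\emph{Step 3: Aperiodicity and invariance at all times.} Let $X_1,\dots,X_d\subseteq F$ be sets as in the hypothesis of Theorem~\ref{t.classical}(b). The space $V:=\fix P_d'$ is a sublattice of $\cM(\Omega_+)$: for $\nu\in V$ we have $|\nu|\le P_d'|\nu|$, and both sides have the same mass. Call a non-zero $0\le\beta\in V$ an \emph{atom} if every $\gamma\in V$ with $0\le\gamma\le\beta$ is a multiple of $\beta$. Two distinct atoms of norm one are disjoint, since their infimum is a multiple of both.

If $\alpha\in V$ is a probability measure carried by $F$, then $\frac1d\sum_{i=0}^{d-1}P_i'\alpha=\pi$ by Step~2, so $\alpha\le d\pi$. Therefore at most $d$ such measures are pairwise disjoint. By Lemma~\ref{l.markov}(b) we have $\pi|_{X_1}\in V$. Among the families of pairwise disjoint non-zero elements of $V$ between $0$ and $\pi|_{X_1}$, choose one of maximal cardinality. Each member $\beta$ is an atom. Indeed, if $\gamma\in V$ with $0\le\gamma\le\beta$ were not a multiple of $\beta$, we could replace $\beta$ by the positive and the negative part of $\gamma-\|\gamma\|\beta/\|\beta\|$, both of which are non-zero. So there is an atom $\alpha$ of norm one carried by $X_1$.

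For $t\in D$ let $R_t:=P_{t+nd}'|_V$, where $n\in\N$ is so large that $t+nd>0$. This does not depend on $n$, and it defines an action of the group $D$ on $V$ by positive, mass preserving operators. Hence $D$ permutes the atoms of norm one. The distinct measures among the $R_t\alpha$ are pairwise disjoint probability measures dominated by $R_t(d\lambda)=d\lambda$. So there are only finitely many of them, say $N$. Since $D$ is divisible, $R_t\alpha=(R_{t/N!})^{N!}\alpha=\alpha$ for all $t\in D$.

In particular $P_1'\alpha=\alpha$, so $\alpha=\pi$. Thus $\pi$ is carried by $X_1$, and by invariance it is carried by each $X_i$. This forces $d=1$. Applied with $d=1$ and $X_1=F$, the argument also shows that $P_t'\pi=\pi$ for all $t\in D_+$.

\emph{Step 4: Convergence.} By Theorem~\ref{t.classical} there is $y\in F$ with $\|p_n(y,\cdot)-\pi\|\to0$. Let $\sigma=\mu_0|_F$. Then $hS_t\sigma=P_t'\pi=\pi=h\sigma$, so $S_t\sigma$ and $\sigma$ agree on $\Omega_+$, whence $S_t\sigma\ge\sigma$. The invariant measure $\hat\sigma$ from Lemma~\ref{l.monotone} satisfies $h\hat\sigma=\pi$. Lemma~\ref{l.gauge}, applied to $\nu=S_n\delta_y-h(y)\hat\sigma$, now gives
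\[
	\limsup_{t\to\infty}\|S_t\delta_y-h(y)\hat\sigma\|\le h(y)\,\|p_n(y,\cdot)-\pi\|
\]
for every $n$. Hence $\omega(y)=0$. As $y\in L$, we conclude that $g_0(x)=g_0(y)=0$.
\end{proof}

\section{A Tauberian theorem without absolute continuity}\label{s.main}

Time again ranges over $(0,\infty)$. We write $\cS^*$ for the adjoint semigroup of $\cS$ on the norm dual $\cM(\Omega)^*$. For positive finite measures $\nu$ and $\mu$, let
\[
	\sing(\nu\mid\mu):=\sup\{\nu(N):\ \mu(N)=0\}
\]
be the mass of the $\mu$-singular part of $\nu$. It is additive, positively homogeneous and norm continuous in $\nu$, and it decreases when $\mu$ increases.

\begin{thm}\label{t.main}
Let $(\Omega,\Sigma)$ be an arbitrary measurable space and let $\cT=(T_t)_{t\in(0,\infty)}$ be a bounded semigroup of positive kernel operators on $B_b(\Omega)$, with kernels $k_t$ and dual semigroup $\cS$. Fix any $\tau>0$. The following are equivalent.
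\begin{enumerate}[\upshape(i)]
\item $T_tf$ converges pointwise as $t\to\infty$ for every $f\in B_b(\Omega)$.
\item $S_t\nu$ converges in total variation norm as $t\to\infty$ for every $\nu\in\cM(\Omega)$.
\item $\fix\cS$ separates $\fix T_\tau$.
\item $\fix\cS$ separates $\fix\cS^*$.
\item For all $x\in\Omega$ and $\eps>0$ there are $t>0$ and $0\le\mu\in\fix\cS$ such that $\sing(k_t(x,\cdot)\mid\mu)<\eps$.
\item For all $x\in\Omega$ and all measurable sets $A_n\downarrow\emptyset$,
\[
	\lim_{n\to\infty}\limsup_{t\to\infty}k_t(x,A_n)=0 .
\]
\end{enumerate}
\end{thm}

If these assertions hold, we say that the semigroup is \emph{convergent}. Note that $f-T_tf$ is always annihilated by $\fix\cS$. Hence (iii) holds exactly if $\fix\cS$ separates $\fix\cT$ and $\fix T_\tau=\fix\cT$. The implication (v)$\Rightarrow$(ii) contains the version of Doob's theorem in \cite[Thm.~6.1]{GGK}, where the singular part vanishes for one pair $(t,\mu)$ that does not depend on $x$. Condition (vi) does not refer to fixed points at all.

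To handle arbitrary $\sigma$-algebras we use Doob's classical device of admissible sub-$\sigma$-algebras.

\begin{lem}\label{l.admissible}
Let $D\ni1$ be a subgroup of $\R$ such that $(T_t)_{t\in D_+}$ is measurable. Every countable subset of $\Sigma$ lies in a countably generated $\sigma$-algebra $\Sigma_0\subseteq\Sigma$ such that the kernels $k_t$, $t\in D_+$, restrict to a measurable semigroup over $(\Omega,\Sigma_0)$.
\end{lem}
\begin{proof}
Let $\mathscr B$ be the Borel $\sigma$-algebra of $D_+$. Each $\mathscr B\otimes\Sigma$-measurable real function is $\mathscr B\otimes\sigma(\mathscr A)$-measurable for some countable $\mathscr A\subseteq\Sigma$. So there are countable algebras $\mathscr A_1\subseteq\mathscr A_2\subseteq\dots$ that contain the given sets and are such that $(t,x)\mapsto k_t(x,A)$ is $\mathscr B\otimes\sigma(\mathscr A_{n+1})$-measurable for $A\in\mathscr A_n$. By the monotone class theorem, $\Sigma_0=\sigma(\bigcup_n\mathscr A_n)$ is as required.
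\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
After rescaling time, $\tau=1$. By Theorem~\ref{t.signed}, (i) implies (ii). Assume (ii) and write $\nu_\infty=\lim_tS_t\nu\in\fix\cS$. Each element of $\fix T_1$ or of $\fix\cS^*$ takes the same value on $\nu$ and on $\nu_\infty$, which gives (iii) and (iv). Taking $\nu=\delta_x$ gives (i), (v) and (vi).

It remains to show that each of (iii)--(vi) implies the following property, and that this property implies (ii).
\begin{itemize}
\item[$(*)$] If $0\le f\in\fix T_1$ and $\langle\mu,f\rangle=0$ for all $0\le\mu\in\fix\cS$, then $f=0$.
\end{itemize}

``(iii) $\Rightarrow$ $(*)$'' This follows from Lemma~\ref{l.monotone}(b).

``(iv) $\Rightarrow$ (v)'' We argue as in \cite[Lem.~2.4]{GGK}. For $\nu\ge0$ let $\beta(\nu)$ be the infimum of $\sing(\nu\mid\mu)$ over all $0\le\mu\in\fix\cS$. These $\mu$ form an upwards directed set, so $\beta$ is additive and extends to a positive functional on $\cM(\Omega)$. It vanishes on $\fix\cS$ by Lemma~\ref{l.monotone}(b). Let $\varphi(\nu)$ be the value of a translation invariant mean on $\ell^\infty(0,\infty)$ at the function $t\mapsto\beta(S_t\nu)$. Then $\varphi\in\fix\cS^*$ vanishes on $\fix\cS$, so $\varphi=0$. Hence $\inf_t\beta(S_t\delta_x)=0$ for all $x$, which is (v).

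``(v) $\Rightarrow$ $(*)$'' Let $f$ satisfy the hypothesis of $(*)$, and let $0\le\mu\in\fix\cS$, $\nu\ge0$ and $t>0$. For an integer $n>t$, the function $T_{n-t}f\ge0$ vanishes $\mu$-almost everywhere. Therefore
\begin{equation}\label{eq.sing}
	\langle\nu,f\rangle=\langle S_t\nu,T_{n-t}f\rangle\le M\|f\|\,\sing(S_t\nu\mid\mu).
\end{equation}
With $\nu=\delta_x$, condition (v) yields $f(x)=0$.

``(vi) $\Rightarrow$ $(*)$'' Let $f$ be as before, let $x\in\Omega$, and let $\nu$ be a weak$^*$ cluster point of $(S_n\delta_x)_{n\in\N}$ in $B_b(\Omega)^*$. Then $\nu\ge0$, $\langle\nu,f\rangle=f(x)$, and
\[
	\langle\nu,T_t\one_A\rangle\le\limsup_{s\to\infty}k_s(x,A)\qquad(t\ge0,\ A\in\Sigma).
\]
By (vi), $\nu$ is a measure and the convex hull of $\{S_t\nu:t>0\}$ is uniformly countably additive. The norm closure of this hull is thus weakly compact \cite[Thm.~IV.9.1]{DS}, and it contains some $0\le\mu\in\fix\cS$ by the Markov--Kakutani theorem. The function $\sing(\,\cdot\mid\mu)$ is affine and continuous and vanishes at $\mu$. Hence $\inf_t\sing(S_t\nu\mid\mu)=0$, and \eqref{eq.sing} gives $f(x)=0$.

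``$(*)$ $\Rightarrow$ (ii)'' By Lemma~\ref{l.monotone}(a) for $D=\Z$, property $(*)$ extends to all $f\in B_b(\Omega)$ with $0\le f\le T_1f$.

Fix $\nu\in\cM(\Omega)$ and $r>0$, and let $D=\Q+\Q r$. Choose $\Sigma_0$ by Lemma~\ref{l.admissible} so that it contains a Hahn decomposition for each of the measures $S_t\nu-S_s\nu$ with $s,t\in D_+$. The norms of these measures do not change under restriction to $\Sigma_0$. Consider the semigroup $(T_t)_{t\in D_+}$ over $(\Omega,\Sigma_0)$, and let $h$ and $\omega$ be the associated functions from Section~\ref{s.countable}. Every measure in $\fix\cS$ restricts to an invariant measure of this semigroup.

If $F\in\Sigma_0$ is non-empty and absorbing, then $0\ne h\one_F\le T_1(h\one_F)$. By $(*)$, $\mu(F)>0$ for some $0\le\mu\in\fix\cS$. So Theorem~\ref{t.core} applies and shows that $\langle\mu,\omega\rangle=0$ for all $0\le\mu\in\fix\cS$. Since $0\le\omega\le T_1\omega$, a second application of $(*)$ gives $\omega=0$ everywhere.

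By \eqref{eq.osc} and dominated convergence, $(S_t\nu)_{t\in D_+}$ is a Cauchy net for the total variation norm on $\Sigma$. Its limit is $\nu_\infty:=\lim_nS_n\nu$, which is therefore fixed by $S_r$. But $\nu_\infty$ does not depend on $r$, so $\nu_\infty\in\fix\cS$. Finally, $\|S_t\nu-\nu_\infty\|\le M\|S_n\nu-\nu_\infty\|$ for all real $t>n$.
\end{proof}

The following corollary contains \cite[Thm.~4.1]{GGK}, whose hypothesis makes the singular parts vanish for all $n\ge t_0$.

\begin{cor}\label{c.GGK}
In the setting of Theorem~\ref{t.main}, suppose that there is $0\le m\in\cM(\Omega)$ with $\lim_{n\to\infty}\sing(k_n(x,\cdot)\mid m)=0$ for all $x$. Then the semigroup is convergent if and only if $\fix\cS$ separates $\fix\cT$.
\end{cor}
\begin{proof}
It suffices to show that each $\varphi\in\fix\cS^*$ is given by a function in $B_b(\Omega)$. Let $f\in B_b(\Omega)$ represent $\varphi$ on $L^1(m)$. For $\nu\ge0$, choose an $m$-null set $N$ that carries the singular parts of all $S_n\nu$. Then $\sing(S_n\nu\mid m)=\int k_n(x,N)\dx\nu(x)\to0$, so
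\[
	\varphi(\nu)=\lim_{n\to\infty}\varphi(S_n\nu)=\lim_{n\to\infty}\langle\nu,T_nf\rangle .
\]
Taking $\nu=\delta_x$ shows that $T_nf$ converges pointwise. Its limit represents $\varphi$ by dominated convergence.
\end{proof}

Theorem~\ref{t.main} also shows that the usual separation criterion for mean ergodicity need only be tested on $B_b(\Omega)$ instead of $\cM(\Omega)^*$. For a related result on continuous functions, under an equicontinuity assumption, see \cite{GK}.

\begin{cor}\label{c.mean}
Let $K$ be a positive, power bounded kernel operator on $B_b(\Omega)$. The means $\frac1N\sum_{n=1}^N(K')^n\nu$ converge in norm for all $\nu\in\cM(\Omega)$ if and only if $\fix K'$ separates $\fix K$. In this case $\cM(\Omega)=\fix K'\oplus\overline{\ran(I-K')}$, with the closure taken in norm.
\end{cor}
\begin{proof}
Necessity is clear. For sufficiency, let $C=\sup_{n\ge0}\|K^n\|$. The operators $T_t=e^{t(K-I)}$ form a bounded semigroup of positive kernel operators, and
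\[
	\|(K-I)T_t\|\le C\sum_{n\ge0}e^{-t}\frac{t^n}{n!}\,\frac{|n-t|}{t}\le Ct^{-1/2}.
\]
Hence $\fix T_1=\fix K$ and $\fix\cS=\fix K'$. By Theorem~\ref{t.main}, each $S_t\nu$ converges to an element of $\fix K'$. As $\nu-S_t\nu\in\ran(I-K')$, we get $\cM(\Omega)=\fix K'+\overline{\ran(I-K')}$. The means fix the first summand and tend to $0$ on the second.
\end{proof}

\section{The separation of $\fix\cT$ revisited}\label{s.revisited}

In this section we determine when $\fix T_\tau$ can be replaced by the smaller space $\fix\cT$. Borrowing a term from renewal theory, we call a point $x\in\Omega_+$ \emph{spread out} if there is a finite measure $m\ge0$ on $\Omega_+$ such that
\[
	\{t>0:\ k_t(x,\cdot)\text{ is not singular to }m\}
\]
is not a Lebesgue null set. The measure $m$ may depend on $x$.

\begin{thm}\label{t.measurable}
Let $\cT$ be a bounded measurable semigroup of positive kernel operators over an arbitrary measurable space.
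\begin{enumerate}[\upshape(a)]
\item $\fix\cS$ separates $\fix\cT$ if and only if the setwise defined means $\frac1t\int_0^tS_s\nu\dx s$ converge in total variation norm for all $\nu\in\cM(\Omega)$.
\item The semigroup is convergent if and only if $\fix\cS$ separates $\fix\cT$ and every point of $\Omega_+$ is spread out.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Consider the positive kernel operators $C_t=\frac1t\int_0^tT_s\dx s$ and $R=\int_0^\infty e^{-s}T_s\dx s$. They commute with each other and with $\cT$. We have $\|C_t(I-T_s)\|\le2Ms/t$, and hence $\|C_t(I-R)\|\le2M/t$. If $C_t'\nu$ converges, its limit is therefore invariant, and it agrees with $\nu$ on $\fix\cT$. This proves one implication.

For the other, note that $R^n=\int_0^\infty\gamma_n(s)T_s\dx s$ with the unimodal probability densities $\gamma_n(s)=e^{-s}s^{n-1}/(n-1)!$. So $\|R^n\|\le M$ and $\|(I-T_s)R^n\|\le2Ms\|\gamma_n\|_\infty\to0$. Thus $\fix R=\fix\cT$ and $\fix R'=\fix\cS$. By Corollary~\ref{c.mean}, $\cM(\Omega)=\fix\cS\oplus\overline{\ran(I-R')}$, and $C_t'$ converges strongly on both summands.

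(b) Let the semigroup be convergent, let $x\in\Omega_+$ and $\mu=\lim_tS_t\delta_x$. With $h$ from Lemma~\ref{l.gauge} we have $\langle\mu,h\rangle=h(x)>0$. So $m=\mu|_{\Omega_+}$ is non-zero, and $k_t(x,\cdot)$ is not singular to $m$ for large $t$. The separation property follows from Theorem~\ref{t.main}.

For the converse we verify $(*)$. Let $0\le f\in\fix T_1$ be annihilated by all positive invariant measures. Then $\int_0^1T_tf\dx t$ lies in $\fix\cT$ and is annihilated by $\fix\cS$, so it is zero. Thus
\begin{equation}\label{eq.ae}
	\text{for each }x\in\Omega,\quad T_tf(x)=0\ \text{ for almost all }t>0 .
\end{equation}
We now pass to a $\sigma$-algebra $\Sigma_0$ as in Lemma~\ref{l.admissible}, with $D=\R$, for which $f$ is measurable. Invariance and non-singularity of measures survive restriction, so both hypotheses remain true. We may therefore assume that $\Sigma$ is countably generated.

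Let $h$ and $p_t$ be as in Lemma~\ref{l.gauge}. For $x\in\Omega_+$ put $r_x=\int_0^\infty e^{-t}p_t(x,\cdot)\dx t$, and let $\rho_{t,x}$ be the $r_x$-singular part of $p_t(x,\cdot)$. Its mass
\[
	g_t(x):=\|\rho_{t,x}\|=\lim_{n\to\infty}\|(p_t(x,\cdot)-nr_x)^+\|
\]
is measurable in $x$. Since $P_s'r_x\le e^sr_x$, the operators $P_s'$ preserve absolute continuity with respect to $r_x$. So $g_t$ decreases to a measurable function $g$ as $t\to\infty$. We will show that $g=0$.

First, $g(x)<1$ for each $x\in\Omega_+$. To see this, take $m$ as in the definition of a spread out point and write its Lebesgue decomposition with respect to $r_x$ as $m=m_a+m_s$. An $r_x$-null set carrying $m_s$ is $p_t(x,\cdot)$-null for almost all $t$. Since $p_t(x,\cdot)$ is equivalent to $k_t(x,\cdot)|_{\Omega_+}$, some $p_t(x,\cdot)$ is not singular to $m_a$. It is then not singular to $r_x$, so $g_t(x)<1$.

Next, let $r_x(N)=0$. Then $\int r_y(N)\,p_t(x,\mathrm{d}y)=(P_t'r_x)(N)=0$, so $p_s(y,N)\le g_s(y)$ for $p_t(x,\cdot)$-almost all $y$. The absolutely continuous part of $p_t(x,\cdot)$ contributes nothing to $p_{t+s}(x,N)$. Hence $p_{t+s}(x,N)\le\langle\rho_{t,x},g_s\rangle$. Taking the supremum over $N$ and letting $s\to\infty$, we obtain
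\begin{equation}\label{eq.zeroone}
	g(x)\le\langle\rho_{t,x},g\rangle\le P_tg(x)\qquad(t>0).
\end{equation}
Let $0\le\mu\in\fix\cS$. By Lemma~\ref{l.markov}(a), for $h\mu$-almost every $x$ the first inequality in \eqref{eq.zeroone} gives $g(x)\le g(x)g_n(x)$ for all $n\in\N$. For such $x$ we have $g(x)\le g(x)^2$, and thus $g(x)=0$. So $u=hg$ is annihilated by $\fix\cS$, and $u\le T_tu$ for all $t>0$ by \eqref{eq.zeroone}. The separation hypothesis and Lemma~\ref{l.monotone} yield $\hat u=0$. Hence $g=0$.

Finally, $f\le\|f\|h$ because $f=T_nf\le\|f\|T_n\one$. By \eqref{eq.ae}, the set $\{f>0\}$ is $r_x$-null for each $x\in\Omega_+$. Therefore
\[
	f(x)=h(x)\,P_n(f/h)(x)\le\|f\|\,h(x)\,g_n(x)\longrightarrow0 ,
\]
and $f=0$.
\end{proof}

For contractive semigroups there is a similar criterion that needs no regularity in time.

\begin{prop}\label{p.contractive}
Let $\Sigma$ be countably generated and let $\cT$ be a semigroup of positive contractive kernel operators. It is convergent if and only if $\fix\cS$ separates $\fix\cT$ and, for each $x\in\Omega_+$, there are $t>0$ and $0\le\mu\in\fix\cS$ such that $k_t(x,\cdot)$ is not singular to $\mu$.
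\end{prop}
\begin{proof}
For necessity, take $\mu=\lim_tS_t\delta_x$. For sufficiency, note that each $0\le\mu\in\fix\cS$ satisfies $T_s\one=\one$ $\mu$-almost everywhere for every $s$. So $\mu$ is carried by $\Omega_+$, and $S_s$ preserves the mass of measures between $0$ and $\mu$. Let $F$ be absorbing, let $x\in F$, and choose $t$ and $\mu$ as in the hypothesis. For an integer $n>t$, the measure $k_n(x,\cdot)$ is still not singular to $\mu$. Since it vanishes on $\Omega_+\setminus F$, we get $\mu(F)>0$.

Thus Theorem~\ref{t.core} applies with $D=\Q+\Q r$ for each $r>0$, and the corresponding function $\omega$ is annihilated by $\fix\cS$. Let $a>0$ be real and $l>a$ an integer. By contractivity and \eqref{eq.osc},
\[
	\|S_{t+l}\delta_x-S_{s+l}\delta_x\|\le\|(S_t-S_s)S_a\delta_x\|\le T_a\omega_n(x)\qquad(s,t\in D,\ s,t\ge n).
\]
So $\omega\le T_a\omega$ for all real $a>0$. Lemma~\ref{l.monotone} and the separation hypothesis give $\omega=0$. We conclude as in the last paragraph of the proof of Theorem~\ref{t.main}.
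\end{proof}

\section{Applications and counterexamples}\label{s.examples}

\subsection{Semigroups without a dominating measure}
For the following classes, the conclusion of \cite[Thm.~4.1]{GGK} holds as it stands, although its hypotheses fail in general.

\begin{cor}\label{c.classes}
Let $\cT$ be a bounded semigroup of positive kernel operators with one of the following properties.
\begin{enumerate}[\upshape(a)]
\item The function $t\mapsto k_t(x,A)$ is continuous on $(0,\infty)$ for all $x\in\Omega$ and $A\in\Sigma$.
\item $\cT$ is measurable, and for all $t$ and $x$ there is $c>0$ with $k_t(x,\cdot)\ge c\delta_x$.
\item $\cT$ is measurable and Markovian, $\cS$ leaves $L^1(\lambda)$ invariant for some $\sigma$-finite measure $\lambda$, and for each $x$ some $k_t(x,\cdot)$ is not singular to $\lambda$.
\end{enumerate}
Then the semigroup is convergent if and only if $\fix\cS$ separates $\fix\cT$.
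\end{cor}
\begin{proof}
We check that each $x\in\Omega_+$ is spread out and apply Theorem~\ref{t.measurable}(b).

In case (a), continuity in $t$ implies that $\cT$ is measurable. If $(q_j)$ enumerates the positive rationals, then each $k_t(x,\cdot)$ is absolutely continuous with respect to $m=\sum_j2^{-j}k_{q_j}(x,\cdot)$. Since $k_t(x,\Omega_+)>0$ by Lemma~\ref{l.gauge}, the measure $m|_{\Omega_+}$ is as required. In case (b) take $m=\delta_x$. In case (c) we have $\Omega_+=\Omega$, and a non-zero absolutely continuous part of $k_t(x,\cdot)$ persists at all later times. So any finite measure equivalent to $\lambda$ will do.
\end{proof}

Case (a) allows degenerate parabolic equations with conserved quantities. A simple instance is $\partial_tu=\partial_y^2u-(y-z)\partial_yu$ on $\R^2$, whose transition probabilities live on uncountably many disjoint lines. Case (b) covers pure jump processes with finite, possibly unbounded, jump rates. Case (c) is the typical situation for transport equations with jumps, where a singular part can remain at all times; compare \cite{PR}.

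\subsection{Sharpness of the results}
We close with three examples that mark the limits of the theorems.

\begin{example}
Let $\Omega=\R/\Z$ and $T_tf=f(\cdot+t)$. Lebesgue measure separates $\fix\cT=\R\one$, but the semigroup is not convergent. So $\fix T_\tau$ cannot be replaced by $\fix\cT$ in Theorem~\ref{t.main}(iii). Nor can it be replaced by the continuous functions in $\fix T_\tau$, since these are constant for irrational $\tau$.
\end{example}

\begin{example}
Let $\Omega=\{1,2\}$ and let $T_t$ be the rotation of $B_b(\Omega)=\R^2$ by the angle $t$. Then $\fix T_1=\{0\}$, but the semigroup does not converge. In contrast to Theorem~\ref{t.signed}, the implication (iii)$\Rightarrow$(ii) thus needs positivity.
\end{example}

\begin{example}
Let $\Omega=[0,\infty)\cup\{\partial\}$, and let $\Sigma$ consist of the countable subsets of $[0,\infty)$ and their complements in $\Omega$. A function $f$ is measurable exactly if it equals $f(\partial)$ outside a countable set. With $w(x)=1+e^{-x}$, the kernels
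\[
	k_t(\partial,\cdot)=\delta_\partial,\qquad
	k_t(x,\cdot)=\frac{w(x+t)}{w(x)}\,\delta_{x+t}+\Big(1-\frac{w(x+t)}{w(x)}\Big)\delta_\partial\quad(x\ge0)
\]
form a Markov semigroup. If $f\in\fix\cT$ and $x\ge0$, we can choose $t>0$ with $f(x+t)=f(\partial)$, and then $f(x)=f(\partial)$. So the invariant measure $\delta_\partial$ separates $\fix\cT=\R\one$. Moreover, no $k_t(x,\cdot)$ is singular to $\delta_\partial$. However, $k_t(0,\N)$ exceeds $1/2$ for $t\in\N$ and vanishes for all other $t>0$.

Hence measurability cannot be dropped from Theorem~\ref{t.measurable}(b), and countable generation cannot be dropped from Proposition~\ref{p.contractive}. Theorem~\ref{t.main} needs neither.
\end{example}

\end{document}
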